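# Sharp large-time asymptotics for the fractional extension problem on noncompact symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papageorgiou proved that solutions of the Caffarelli–Silvestre extension problem on a symmetric space $G/K$, with integrable bi-$K$-invariant data, converge in $L^1$ to the mass times the fundamental solution. We remove the symmetry assumption, characterize the data for which this convergence holds, and obtain an expansion to every order. Under a first moment condition the optimal rate is $t^{-2}$ in rank one and $t^{-1}$ in higher rank, with explicit constants. We also find the $L^p$ profile of all integrable data, and we settle the question of general $L^1$ data for the distinguished Laplacian.

## 1. Introduction

### Setting

Let $X=G/K$ be a Riemannian symmetric space of noncompact type, with rank $\ell$ and origin $o$. We use the standard notation $\mathfrak a^+,\Sigma^+,\Sigma_r^+,m_\alpha,\rho,W,\varphi_\lambda,\mathbf c$ of [P1], and $\nu=\ell+2|\Sigma_r^+|\ge3$. Put $|y|=d(o,y)$ and $\langle y\rangle=1+|y|$.

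Let $A(g)$ and $g^+$ be the middle components of $g$ in $G=N(\exp\mathfrak a)K$ and $G=K(\exp\overline{\mathfrak a^+})K$. Let $B=K/\mathbb M$, where $\mathbb M$ is the centralizer of $\mathfrak a$ in $K$, and let $db$ be its invariant probability measure. For $b=k\mathbb M$ put
$$A(y,b)=A(k^{-1}y),\qquad P(y,b)=e^{2\langle\rho,A(y,b)\rangle}.$$
Then $|A(y,b)|\le|y|$, $\int_BP\,db=1$ and $\int_BP^{1/2}db=\varphi_0(y)$. Functions on $B$ are regarded as functions on $X$ through the polar coordinates $x=ke^Ho$.

Fix $0<\sigma<1$ and let $h_u$ be the heat kernel. The extension problem
$$\Delta v+\tfrac{1-2\sigma}{t}\partial_tv+\partial_t^2v=0,\qquad v(0)=\mu,$$
is solved by $v(t)=\mu*Q_t=\int Q_t(y^{-1}\cdot)\,d\mu(y)$, where
$$Q_t=\int_0^\infty h_u\,w_t(u)\,du,\qquad w_t(u)=t^{-2}w(u/t^2),\qquad w(\tau)=\frac{\tau^{-1-\sigma}e^{-1/(4\tau)}}{4^\sigma\Gamma(\sigma)}.$$
Throughout, $\mu$ is a finite real Borel measure, for instance an $L^1$ function, and $t\ge1$. Define
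$$M_\mu(b)=\int P(y,b)\,d\mu(y),\qquad V_\mu(b)=\int A(y,b)P(y,b)\,d\mu(y).$$
The first function always lies in $L^1(B)$. The second does if $|\mu|$ has a finite first moment.

Write $H=H^\parallel\hat\rho+H^\perp$, with $\hat\rho=\rho/|\rho|$ and $H^\perp\perp\rho$. Set
$$\kappa=2\ \text{ if }\ell=1,\qquad \kappa=1\ \text{ if }\ell\ge2.$$

### Previously known results

* The main theorem of [P1] states that $\|\mu*Q_t-\mu(X)Q_t\|_1\to0$ for bi-$K$-invariant $\mu\in L^1$, and that this can fail without invariance. For compactly supported data, [P1] gives the rate $O(t^{-\eta})$ for $\eta<1/(\nu+2\sigma)<1/3$. For $C_c$ data, [P1, §4.2] identifies $M_\mu-\mu(X)$ as the obstruction.
* For the heat equation, the bi-$K$-invariant theorem is due to Vázquez [Vaz] and Anker–Papageorgiou–Zhang [APZ]. Naik–Ray–Sarkar [NRS] proved $L^p$ versions for invariant data, also for the fractional heat equation.
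* Papageorgiou [P2] found the $L^p$ heat profiles of non-invariant data in exponentially weighted spaces, and asked whether the result holds for all $L^1$ data.
* On real hyperbolic space, Cañizo–Gárriz–Marín [CGM] proved $\|\mu*h_t-M_\mu h_t\|_1\to0$ for nonnegative $L^1$ data. They obtained the bound $O(t^{-1/2})$ under entropy and exponential moment conditions.
* For the distinguished Laplacian on $S=N\exp\mathfrak a$, [P1] proves convergence with a nonconstant mass function for compactly supported, invariant, or exponentially weighted data. The full class $L^1(S)$ is left open in [P1, §5.4].

### New results

For $(s,z)\in\mathbb R\times\rho^\perp$ define
$$\Phi(s,z)=\frac{w(\tau)}{2|\rho|}\,(4\pi\tau)^{-(\ell-1)/2}e^{-|z|^2/(4\tau)},\qquad \tau=\frac s{2|\rho|}>0,$$
and $\Phi=0$ for $s\le0$. In rank one the variable $z$ is absent. Put
$$a_\sigma=\frac{2\,\Gamma(\sigma+\frac12)}{\sqrt\pi\,\Gamma(\sigma)},\qquad b_\sigma=\frac4{|\rho|\,\Gamma(\sigma)}\Big(\frac{1+\sigma}e\Big)^{1+\sigma}.$$

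**Theorem 1.** Let $E_\mu(t)=\|\mu*Q_t-M_\mu Q_t\|_{L^1(X)}$.

**(a)** For every $\mu$,
$$E_\mu(t)\le C\int\min\{1,\langle y\rangle t^{-\kappa}\}\,d|\mu|(y)\longrightarrow0,$$
where $C=C(X,\sigma)$. Hence $\|\mu*Q_t-cQ_t\|_1\to\|M_\mu-c\|_{L^1(B)}$ for every $c\in\mathbb R$. In particular, $\|\mu*Q_t-\mu(X)Q_t\|_1\to0$ if and only if $M_\mu$ is constant a.e.

**(b)** If $\int|y|\,d|\mu|<\infty$, then
$$t^2E_\mu(t)\to b_\sigma\int_B|V_\mu|\,db\quad(\ell=1),\qquad tE_\mu(t)\to a_\sigma\int_B|V_\mu^\perp|\,db\quad(\ell\ge2).$$
On every $X$ the limit is positive for some nonnegative bi-$K$-invariant $\mu\in C_c^\infty$.

**(c)** Suppose $\ell\ge2$, $\int|y|^2d|\mu|<\infty$ and $V_\mu^\perp=0$. With $T_{ij}=\int A_i^\perp A_j^\perp P\,d\mu$,
$$t^2E_\mu(t)\to\int_B\Big\|V_\mu^\parallel(b)\,\partial_s\Phi-\tfrac12\sum_{i,j}T_{ij}(b)\,\partial_{z_i}\partial_{z_j}\Phi\Big\|_1\,db.$$

**(d)** If $\mu\ge0$ is not a multiple of $\delta_o$, then in every rank
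$$E_\mu(t)\ge c_\mu\int\min\{1,\langle y\rangle t^{-2}\}\,d\mu(y),\qquad c_\mu>0.$$

In rank one, (a) and (d) give the exact order of $E_\mu$ for every such nonnegative datum. That order is $t^{-2}$ precisely when the first moment is finite. In every rank, (d) shows that no single rate holds for all bi-$K$-invariant $L^1$ data.

The condition in (a) is strictly weaker than invariance. Indeed $P(\cdot,b)$ is harmonic, so adding $\Delta f$ with $f\in C_c^\infty(X)$ does not change $M_\mu$.

Parts (a)–(c) follow from an expansion to all orders, Theorem 8. The method also gives the sharp result for the heat equation.

**Theorem 2.** In every rank,
$$\|\mu*h_t-M_\mu h_t\|_1\le C\int\min\{1,\langle y\rangle t^{-1/2}\}\,d|\mu|.$$
If $\int|y|\,d|\mu|<\infty$, then $\sqrt{\pi t}\,\|\mu*h_t-M_\mu h_t\|_1\to\int_B|V_\mu|\,db$.

Following [P2], let $M_{\mu,p}=\int P(y,\cdot)^{1/p}d\mu(y)$ for $1\le p\le2$, and $M_{\mu,p}=(\mu*\varphi_0)/\varphi_0$ for $p>2$.

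**Theorem 3.** For every $\mu$ and every $1\le p\le\infty$,
$$\|\mu*Q_t-M_{\mu,p}Q_t\|_p=o(\|Q_t\|_p).$$
The same holds for $h_t$ and all $\mu\in L^1(X)$, which answers the question in [P2].

For the last result, identify $S$ with $X$ and put $\beta(x)=\langle\rho,A(x)\rangle$. Left Haar measure on $S$ is $dx$, and right Haar measure is $d_rx=e^{2\beta}dx$. Let $L^1(S)=L^1(d_rx)$ and $f*g(x)=\int_Sf(y)g(y^{-1}x)\,dy$. The distinguished Laplacian and its kernels are
$$\widetilde\Delta=e^{-\beta}(\Delta+|\rho|^2)e^\beta,\qquad\tilde h_u=e^{-\beta}e^{|\rho|^2u}h_u,\qquad\widetilde Q_t=\int_0^\infty\tilde h_u\,w_t(u)\,du.$$
The mass function of [APZ, P1] is $\widetilde M=(f*\tilde\varphi)/\tilde\varphi$, where $\tilde\varphi=e^{-\beta}\varphi_0$.

**Theorem 4.** For every real $f\in L^1(S)$, with the *constant* mass $m=\int f\,d_r$,
$$\|f*\widetilde Q_t-m\widetilde Q_t\|_{L^1(S)}\le C\int\min\{1,\langle y\rangle/t\}\,|f(y)|\,d_ry\longrightarrow0.$$
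The rate $1/t$ is optimal: if $\int|y||f|\,d_r<\infty$, then
$$\liminf_{t\to\infty}\,t\,\|f*\widetilde Q_t-m\widetilde Q_t\|_{L^1(S)}\ge a_\sigma\Big|\int A(y)f(y)\,d_ry\Big|.$$
The formulation with $\widetilde M$ does not extend to $L^1(S)$, since $\widetilde M\equiv+\infty$ for some $0\le f\in L^1(S)$.

**Origin of the methods.** The qualitative $L^1$ limits are what Poisson boundary theory and the zero–two law predict [F, D]. The contour shift in §3 follows [AJ], and Lemma 5 quantifies an argument of [APZ]. Euclidean moment expansions go back to [DZ]. Section 6 uses the ground state transform of [ABJ] and a weighted energy estimate in the style of [G].

## 2. Known facts

**(F1)** [H, Ch. I; AJ, §2]. In polar coordinates $dx=J(H)\,dH\,db$, where
$$J(H)=c_Xe^{2\langle\rho,H\rangle}\prod_{\alpha\in\Sigma^+}\big(1-e^{-2\langle\alpha,H\rangle}\big)^{m_\alpha}.$$
With the same constant $c_X$, and with $\mathbf c(-i\rho)=1$,
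$$h_u=\frac1{(2\pi)^\ell c_X|W|}\int_{\mathfrak a}e^{-u(|\lambda|^2+|\rho|^2)}\varphi_\lambda\,|\mathbf c(\lambda)|^{-2}d\lambda.$$
Also $|g_1^+-g_2^+|\le d(g_1o,g_2o)$.

**(F2)** Harish-Chandra's expansion, with Gangolli's estimates [H, Ch. IV; AJ, §2]. For regular $\lambda\in\mathfrak a$ and $H\in\mathfrak a^+$,
$$\varphi_\lambda(e^H)=\sum_{s\in W}\mathbf c(s\lambda)\,e^{\langle is\lambda-\rho,H\rangle}\,\Psi(s\lambda,H).$$
The functions $\mathbf c(-\lambda)^{-1}$ and $\Psi(\lambda,H)$ are holomorphic on $\mathfrak a+i\overline{\mathfrak a^+}$. Put $\omega(H)=\min_{\alpha\in\Sigma^+}\langle\alpha,H\rangle$. On that tube, for some $d$ and for $\omega(H)\ge1$,
$$|\mathbf c(-\lambda)^{-1}|\lesssim(1+|\lambda|)^d,\qquad|\Psi(\lambda,H)-1|\lesssim(1+|\lambda|)^de^{-\omega(H)}.$$

**(F3)** [AJ, AO]. For $H\in\overline{\mathfrak a^+}$, with products over $\Sigma_r^+$,
$$\varphi_0(e^H)\asymp e^{-\langle\rho,H\rangle}\prod(1+\langle\alpha,H\rangle),$$
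$$h_u(e^H)\asymp u^{-\frac{\dim X}2}\prod(1+u+\langle\alpha,H\rangle)^{\frac{m_\alpha+m_{2\alpha}}2-1}\,\varphi_0(e^H)\,e^{-|\rho|^2u-\frac{|H|^2}{4u}}.$$
Moreover $\varphi_0(e^H)\sim Ce^{-\langle\rho,H\rangle}\prod\langle\alpha,H\rangle$ as $\omega(H)\to\infty$.

**(F4)** Kostant's convexity theorem [H, Ch. IV]. For $H\in\overline{\mathfrak a^+}$ and $k\in K$, the vector $H-A(ke^H)$ is a nonnegative combination of positive roots.

We also use the scaling identity
$$\int_0^\infty u^{-a}|w_t^{(j)}(u)|\,du=C_{a,j}\,t^{-2a-2j}\qquad(a\ge0,\ j=0,1,\dots).\tag{1}$$

## 3. Reduction to translations in $\mathfrak a$

**Lemma 5.** Let $\Lambda=\max_\alpha|\alpha|$ and $b=k\mathbb M$. If $H$ and $H-A(y,b)$ lie in $\overline{\mathfrak a^+}$, then
$$\big|(y^{-1}ke^H)^+-(H-A(y,b))\big|\le|y|\,e^{\Lambda|y|-\omega(H)}.$$

*Proof.* Write $k^{-1}y=ne^Ao$, with $A=A(y,b)$. By (F1), the left side is at most
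$$d(e^{-A}n^{-1}e^Ho,\,e^{H-A}o)=d(e^Ho,\,ne^Ho).$$
Let $n(r)e^{A(r)}o$ be the geodesic from $o$ to $ne^Ao$. It has length $|y|$, and $|A(r)|\le|y|$. Its squared speed is $|\dot A|^2+|e^{-\operatorname{ad}A(r)}n^{-1}\dot n|^2$, for an inner product in which the root spaces are orthogonal. The curve $n(r)e^Ho$ joins $e^Ho$ to $ne^Ho$, with speed
$$|e^{-\operatorname{ad}H}n^{-1}\dot n|\le e^{\Lambda|y|-\omega(H)}\,|e^{-\operatorname{ad}A(r)}n^{-1}\dot n|.$$
Integrate in $r$. ∎

For $f$ on $X$, put $f^\sharp(b,H)=J(H)f(ke^Ho)$ if $H\in\mathfrak a^+$, and $f^\sharp=0$ otherwise. This is an isometry of $L^1(X)$ into $L^1(B\times\mathfrak a)$.

Define the real function
$$g_u(H)=(2\pi)^{-\ell}\int_{\mathfrak a}e^{-u|\xi|^2+i\langle\xi,H-2u\rho\rangle}\,\mathbf c(-\xi-i\rho)^{-1}d\xi.$$
It satisfies
$$\int g_u=1,\qquad\partial_ug_u=\Delta_{\mathfrak a}g_u-2\partial_\rho g_u.\tag2$$
We have $g_u(H)=u^{-\ell/2}f_u((H-2u\rho)/\sqrt u)$, where $\hat f_u(\xi)=e^{-|\xi|^2}\mathbf c(-\xi/\sqrt u-i\rho)^{-1}$.

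By (F2) and Cauchy's estimates, all derivatives of $\mathbf c(-\xi-i\rho)^{-1}$ grow at most polynomially. Hence each Schwartz seminorm of $f_u$ is $O(1+u^{-d})$, for some $d$ depending on the seminorm. Also $f_u\to f_\infty=(4\pi)^{-\ell/2}e^{-|\cdot|^2/4}$ in Schwartz space as $u\to\infty$. In particular,
$$\|\partial^\gamma g_u\|_1\lesssim u^{-|\gamma|/2}(1+u^{-d_\gamma}).\tag3$$

**Lemma 6.** Let
$$\varepsilon(u,y)=\big\|(\delta_y*h_u)^\sharp(b,H)-P(y,b)\,g_u(H-A(y,b))\big\|_{L^1(B\times\mathfrak a)}.$$
For each $L\ge0$ there is $d\ge L$ such that, for all $u>0$ and $y\in X$,
$$\varepsilon(u,y)\lesssim\min\{1,(\langle y\rangle/u)^L\}+u^{-d}.$$

*Proof.* Insert (F2) into (F1) and use $|\mathbf c(\lambda)|^2=\mathbf c(s\lambda)\mathbf c(-s\lambda)$. This gives
$$c_Xh_u(e^H)=(2\pi)^{-\ell}\int_{\mathfrak a}e^{-u(\langle\lambda,\lambda\rangle+|\rho|^2)}e^{\langle i\lambda-\rho,H\rangle}\,\frac{\Psi(\lambda,H)}{\mathbf c(-\lambda)}\,d\lambda.$$
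Shifting the contour to $\lambda=\xi+i\rho$, we obtain
$$c_Xe^{2\langle\rho,H\rangle}h_u(e^H)=g_u(H)+O(e^{-\omega(H)})\qquad(u\ge1,\ \omega(H)\ge1).\tag4$$

Since $\rho\in\mathfrak a^+$, there are $r,c>0$ such that $\omega(H)\ge cu$ whenever $|H-2u\rho|\le4ru$. Let $C_1$ be a large constant and suppose $u\ge C_1\langle y\rangle$. Then $u$ is large, $|y|\le ru$ and $\Lambda|y|\le cu/2$.

Let $D=\{|H-2u\rho|\le2ru\}$. For $H\in D$ put $H'=H-A(y,b)$ and $H''=(y^{-1}ke^H)^+$. Lemma 5 gives $|H''-H'|\lesssim e^{-cu/4}$. Thus $\omega\ge cu$ at each of $H,H',H''$. The functions $g_u$ and $\nabla g_u$ are uniformly bounded for $u\ge1$, so (4) yields
$$\begin{aligned}J(H)h_u(e^{H''})&=(1+O(e^{-cu}))\,e^{2\langle\rho,H-H''\rangle}\big(g_u(H'')+O(e^{-cu})\big)\\&=P(y,b)\big(g_u(H')+O(e^{-cu/4})\big).\end{aligned}$$
Since $\int_BP\,db=1$, the set $B\times D$ contributes $O(u^\ell e^{-cu/4})$ to $\varepsilon(u,y)$.

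Off $D$ we have $|H'-2u\rho|\ge ru$. By the Schwartz bounds, $Pg_u(H')$ has $L^1$ norm $O(u^{-L})$ there. Both functions being compared have total integral $1$, and $(\delta_y*h_u)^\sharp\ge0$. So $(\delta_y*h_u)^\sharp$ also has norm $O(u^{-L})$ off $B\times D$. Hence $\varepsilon(u,y)\lesssim u^{-L}$ when $u\ge C_1\langle y\rangle$.

When $u<C_1\langle y\rangle$, use $\varepsilon(u,y)\le1+\|g_u\|_1$ and (3). ∎

Now subordinate, and rescale by $t^2$ along $\rho$ and by $t$ across it:
$$G_t=\int_0^\infty g_u\,w_t(u)\,du,\qquad\Phi_t(s,z)=t^{\ell+1}G_t(t^2s\hat\rho+tz),$$
$$(\mathcal R_tf)(b,s,z)=t^{\ell+1}f^\sharp(b,t^2s\hat\rho+tz).$$
The map $\mathcal R_t$ is an $L^1$ isometry. Lemma 6 and (1) give, for every $L$ and with $A=A(y,b)$,
$$\Big\|\mathcal R_t(\delta_y*Q_t)-P(y,b)\,\Phi_t\Big(s-\frac{A^\parallel}{t^2},\,z-\frac{A^\perp}t\Big)\Big\|_1\lesssim\min\{1,(\langle y\rangle/t^2)^L\}.\tag5$$
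Take $y=o$ and multiply by $M_\mu(b)$. Since $Q_t$ is $K$-invariant,
$$\|\mathcal R_t(M_\mu Q_t)-M_\mu\Phi_t\|_1\lesssim\|\mu\|\,t^{-2L}.\tag6$$

**Lemma 7.** For every $q$, the family $(\Phi_t)_{t\ge1}$ is bounded in $W^{q,1}$ and converges to $\Phi$ in $W^{q,1}$.

*Proof.* By (2), $(2\partial_\rho)^jg_u=(\Delta_{\mathfrak a}-\partial_u)^jg_u$. Integrating by parts in $u$,
$$(2\partial_\rho)^j\partial^\gamma G_t=\sum_{i=0}^j\binom ji\int_0^\infty\Delta_{\mathfrak a}^{j-i}\partial^\gamma g_u\;w_t^{(i)}(u)\,du.$$
There are no boundary terms, because $w$ vanishes to infinite order at $0$ and tends to $0$ at infinity with all its derivatives. By (1) and (3), the right side has $L^1$ norm $O(t^{-2j-|\gamma|})$. This says that $\|\partial_s^j\partial_z^\gamma\Phi_t\|_1\lesssim1$.

Define $\Phi_t^0$ like $\Phi_t$, with $f_\infty$ in place of $f_u$. By dominated convergence,
$$\|\Phi_t-\Phi_t^0\|_1\le\int\|f_{t^2\tau}-f_\infty\|_1\,w(\tau)\,d\tau\to0.$$
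Let $\tau$ have density $w$, and let $(Z_0,Z)$ be an independent standard Gaussian vector. Then $\Phi_t^0$ is the density of
$$\big(2|\rho|\tau+t^{-1}\sqrt{2\tau}\,Z_0,\ \sqrt{2\tau}\,Z\big),$$
so $\Phi_t^0\to\Phi$ weakly as probability measures.

Let $\chi_\delta\ge0$ be a standard mollifier. Scheffé's lemma gives $\Phi_t^0*\chi_\delta\to\Phi*\chi_\delta$ in $L^1$, hence also $\Phi_t*\chi_\delta\to\Phi*\chi_\delta$. The derivative bound gives $\|\Phi_t-\Phi_t*\chi_\delta\|_1\le C\delta$. Therefore $\Phi_t\to\Phi$ in $L^1$.

Finally, apply Landau's inequality $\|\partial F\|_1^2\le C\|F\|_1\|\partial^2F\|_1$ to $\Phi_t-\Phi_{t'}$ and its derivatives. By induction, every derivative of $\Phi_t$ is Cauchy in $L^1$. ∎

**Theorem 8 (complete expansion).** Let $L\ge0$ be an integer and assume $\int\langle y\rangle^{L/\kappa}d|\mu|<\infty$. Put
$$m_{j,\gamma}(b)=\int(A^\parallel)^j(A^\perp)^\gamma P(y,b)\,d\mu(y),\qquad R=\langle y\rangle^{1/\kappa}/t.$$
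Then
$$\Big\|\mathcal R_t(\mu*Q_t)-\sum_{2j+|\gamma|\le L}\frac{(-1)^{j+|\gamma|}\,m_{j,\gamma}}{j!\,\gamma!\;t^{2j+|\gamma|}}\,\partial_s^j\partial_z^\gamma\Phi_t\Big\|_1\le C_L\int\min\{R^L,R^{L+1}\}\,d|\mu|=o(t^{-L}).$$

*Proof.* For $(a,\zeta)\in\mathbb R\times\rho^\perp$ put $r=|a|^{1/2}+|\zeta|$. We claim that
$$\Big\|\Phi_t(\cdot-a,\cdot-\zeta)-\sum_{2j+|\gamma|\le L}\frac{(-a)^j(-\zeta)^\gamma}{j!\,\gamma!}\,\partial_s^j\partial_z^\gamma\Phi_t\Big\|_1\lesssim\min\{r^L,r^{L+1}\}.$$
For $r\ge1$, each term is $O(r^L)$ by Lemma 7. For $r\le1$, use the ordinary Taylor formula of order $L$ in $L^1$. Its remainder is $O(r^{L+1})$, and so are its terms with $2j+|\gamma|>L$. This proves the claim.

Take $a=A^\parallel/t^2$ and $\zeta=A^\perp/t$. Then $r\le2R$; recall that $\zeta=0$ in rank one. The error in (5), taken with exponent $L+1$, is also $O(\min\{R^L,R^{L+1}\})$, because $\langle y\rangle/t^2\le R^2$.

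Multiplying the claim by $P(y,b)$ and integrating over $B$ proves the inequality for $\mu=\delta_y$. Integration in $y$ gives the general case. Finally,
$$t^L\min\{R^L,R^{L+1}\}=\langle y\rangle^{L/\kappa}\min\{1,R\},$$
so the bound is $o(t^{-L})$ by dominated convergence. ∎

## 4. Proofs of Theorems 1 and 2

**Theorem 1(a).** For $\ell\ge2$, use (6) and Theorem 8 with $L=0$.

For $\ell=1$, the sums in Theorem 8 for $L=0$ and $L=1$ coincide. Applying both to $\delta_y$, together with (6), gives $E_{\delta_y}(t)\lesssim\min\{1,R^2\}$, where $R^2=\langle y\rangle/t^2$. Now integrate in $y$.

The remaining assertions follow from $\|(M_\mu-c)Q_t\|_1=\|M_\mu-c\|_{L^1(B)}$ and $\int_BM_\mu\,db=\mu(X)$.

**The limits in (b) and (c).** Put $U_t=\mathcal R_t(\mu*Q_t-M_\mu Q_t)$, so that $E_\mu(t)=\|U_t\|_1$. We combine (6), Lemma 7 and Theorem 8.

If $\ell\ge2$, the case $L=1$ gives $tU_t\to-V_\mu^\perp\cdot\nabla_z\Phi$ in $L^1$. The function $\Phi$ is radial in $z$, and
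$$\|\partial_{z_1}\Phi\|_1=\int_0^\infty(\pi\tau)^{-1/2}w(\tau)\,d\tau=a_\sigma.$$

If $\ell=1$, the case $L=2$ requires only a first moment and gives $t^2U_t\to-V_\mu^\parallel\partial_s\Phi$. The function $w$ is unimodal, with maximum at $1/(4+4\sigma)$. So
$$\|\partial_s\Phi\|_1=\frac{\|w'\|_1}{2|\rho|}=\frac{\max w}{|\rho|}=b_\sigma.$$

Part (c) is the case $L=2$ with $\ell\ge2$.

**Positivity in (b).** For $H\in\overline{\mathfrak a^+}$ let $v(H)=\int_BA(e^Ho,b)P(e^Ho,b)\,db$. If $\mu$ is $K$-invariant, then $V_\mu\equiv\int v(y^+)\,d\mu(y)$.

Apply Jensen's inequality to $\varphi_0=\int_Be^{-\langle\rho,A\rangle}P\,db$ and use (F3):
$$\langle\rho,v(H)\rangle\ge-\log\varphi_0(e^H)\ge\langle\rho,H\rangle-C\log(2+|H|).$$
By (F4), $H-v(H)$ lies in the cone generated by $\Sigma^+$, on which $|\cdot|\lesssim\langle\rho,\cdot\rangle$. Thus $|v(H)-H|\lesssim\log(2+|H|)$.

It follows that $v(H)\ne0$ for large $H$. If $\ell\ge2$, then $v(H)^\perp\ne0$ for large $H$ on any ray in $\mathfrak a^+$ not parallel to $\rho$. Since $v$ is continuous, a $K$-invariant bump function supported near $Ke^Ho$ is the required datum.

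**Theorem 1(d).** Let $\epsilon=t^{-2}$ and
$$\psi(y)=\varphi_{-i(1-\epsilon)\rho}(y)=\int_BP(y,b)^{1-\epsilon/2}db.$$
Hölder's inequality gives $0<\psi\le\varphi_0^\epsilon\le1$. Since $-\Delta\psi=\epsilon(2-\epsilon)|\rho|^2\psi$, we have $\psi*Q_t=\theta_t\psi$, where
$$\theta_t=\int e^{-(2-\epsilon)|\rho|^2\tau}w(\tau)\,d\tau\ge c>0.$$
Testing against $\psi$ gives
$$E_\mu(t)\ge\int(M_\mu Q_t-\mu*Q_t)\,\psi\,dx=\theta_t\int(1-\psi)\,d\mu\ge c\int(1-\varphi_0^\epsilon)\,d\mu.$$

Choose $\delta>0$ with $\mu\{|y|\ge\delta\}>0$. For $y\ne o$ the function $P(y,\cdot)$ is nonconstant, so $\varphi_0(y)<1$. Together with (F3), this gives $\varphi_0(y)\le e^{-c_\delta\langle y\rangle}$ for $|y|\ge\delta$. Hence
$$E_\mu(t)\gtrsim\int_{|y|\ge\delta}\min\{1,\langle y\rangle t^{-2}\}\,d\mu.$$
This integral is at least $t^{-2}\mu\{|y|\ge\delta\}$. The same integral over $\{|y|<\delta\}$ is $O(t^{-2})$, so it can be included after changing the constant. ∎

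**Theorem 2.** Substitute $H=2t\rho+\sqrt t\,\xi$ in Lemma 6. Up to an $L^1$ error $O(\min\{1,\langle y\rangle/t\})$, the function $\delta_y*h_t-P(y,\cdot)h_t$ corresponds isometrically to
$$P(y,b)\big[f_t(\xi-A(y,b)/\sqrt t)-f_t(\xi)\big].$$
This has norm $O(\min\{1,|y|/\sqrt t\})$. Multiplied by $\sqrt t$, it converges in $L^1$ to $-P\,A\cdot\nabla f_\infty$. Integrate in $y$, using dominated convergence and $\|\partial_1f_\infty\|_1=\pi^{-1/2}$. ∎

## 5. Proof of Theorem 3

The case $p=1$ is already proved. For $p>1$ we use [P1, Theorem 3.6]. It states that, as $t\to\infty$, uniformly in $H\in\overline{\mathfrak a^+}$,
$$Q_t(e^H)\sim t^{2\sigma}\,q(H/\varrho)\,\varrho^{-\sigma-(\nu+1)/2}\,\varphi_0(e^H)\,e^{-|\rho|\varrho},\qquad\varrho=\sqrt{t^2+|H|^2},\tag7$$
where $q$ is positive and continuous on $\{H\in\overline{\mathfrak a^+}:|H|\le1\}$.

Let $e_t(y)=\|\delta_y*Q_t-M_{\delta_y,p}Q_t\|_p/\|Q_t\|_p$. By Minkowski's inequality and dominated convergence, it suffices to show that $e_t$ is uniformly bounded for large $t$ and tends to $0$ pointwise.

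**The case $p>2$.** By (7), $\vartheta_t=Q_t/(Q_t(o)\varphi_0)$ is uniformly bounded and tends to $1$ locally uniformly. By (F3), $\varphi_0$ belongs to $L^p$ and vanishes at infinity. Hence $\|Q_t\|_p\sim Q_t(o)\|\varphi_0\|_p$. Both properties of $e_t$ now follow from
$$(\delta_y*Q_t-M_{\delta_y,p}Q_t)(x)=Q_t(o)\,\varphi_0(y^{-1}x)\big(\vartheta_t(y^{-1}x)-\vartheta_t(x)\big).$$

**The case $1<p\le2$.** Let $\Pi_t$ be the probability measure proportional to $Q_t^p\,dx$. The functions $Q_t(y^{-1}x)/Q_t(x)$ and $P(y,b)^{1/p}$ both have norm $1$ in $L^p(\Pi_t)$. Thus $e_t\le2$.

Define $\xi_p$ by $|\rho|\xi_p/\sqrt{1+|\xi_p|^2}=(2/p-1)\rho$. We claim that $H/t\to\xi_p$ and $\omega(H)\to\infty$ in $\Pi_t$-probability.

For $p<2$, (7) shows that the density of $H$ is proportional to $e^{-ptF(H/t)}$ times a further factor, where
$$F(\xi)=|\rho|\sqrt{1+|\xi|^2}-(2/p-1)\langle\rho,\xi\rangle.$$
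That factor is at most polynomial in $t+|H|$, and at least a negative power of $t$ on the unit ball around $t\xi_p$. The function $F$ is strictly convex, grows linearly, and has its minimum at $\xi_p\in\mathfrak a^+$. The claim follows.

For $p=2$, put $\xi=H/\sqrt t$. Then $\varrho-t\ge|\xi|^2/(2+|\xi|)$. By (7), (F3) and dominated convergence, the density of $\xi$ converges in $L^1(\mathfrak a^+)$ to a multiple of $e^{-|\rho||\xi|^2}\prod_{\Sigma_r^+}\langle\alpha,\xi\rangle^2$. The claim follows again.

Choose sets with $\Pi_t$-measure tending to $1$ on which both convergences are uniform. On these sets Lemma 5 gives $(y^{-1}x)^+=H-A(y,b)+o(1)$. So (7) and (F3) give, uniformly,
$$\frac{Q_t(y^{-1}x)}{Q_t(x)}=e^{\langle\rho,A(y,b)\rangle}e^{(2/p-1)\langle\rho,A(y,b)\rangle}+o(1)=P(y,b)^{1/p}+o(1).$$
Since $P(y,\cdot)$ is bounded, the $p$-th power of each of the two functions has integral $1-o(1)$ over these sets. It therefore has integral $o(1)$ over their complements. Hence $e_t(y)\to0$.

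**The heat kernel.** The main theorem of [P2] gives the assertion for $\mu\in C_c(X)$. By density, it suffices to prove $\|M_{\mu,p}h_t\|_p\lesssim\|\mu\|\,\|h_t\|_p$.

For $p\le2$ this follows from $\|M_{\mu,p}\|_{L^p(B)}\le\|\mu\|$. For $p>2$, (F3) gives $h_t\lesssim h_t(o)\varphi_0$ and $\|h_t\|_p\asymp h_t(o)$. It remains to note that $\|\mu*\varphi_0\|_p\le\|\mu\|\,\|\varphi_0\|_p$. ∎

## 6. The distinguished Laplacian

In this section $\|\cdot\|_1$ refers to $d_r$, and elements of $\mathfrak a$ act as left-invariant vector fields on $S$. The operator $\widetilde\Delta$ is left-invariant and is the weighted Laplacian of $(X,d_r)$. Its heat kernel with respect to $d_r$ is
$$k_u(x,y)=e^{-2\beta(x)}\tilde h_u(x^{-1}y)=k_u(y,x),$$
which has total mass $1$.

Let $D(u)=\|\nabla\tilde h_u\|_1$. Inversion exchanges left and right Haar measure, so
$$\int|\nabla_yk_u(x,y)|\,d_rx=D(u)\qquad\text{for all }y.\tag8$$

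We shall prove $D(u)\lesssim u^{-1/2}$. In rank one this is known [HS, Val]. I know of no reference in general rank. The next lemma reduces the problem to derivatives along $\mathfrak a$. Fix a basis $H_1,\dots,H_\ell$ of $\mathfrak a$ lying in $\overline{\mathfrak a^+}$.

**Lemma 9.** If $f$ is smooth and $f,|\nabla f|,\widetilde\Delta f\in L^1(S)$, then
$$\|\nabla f\|_1\lesssim\sum_j\|H_jf\|_1+\|\widetilde\Delta f\|_1.$$

*Proof.* Let $\eta(y)=\|f(\cdot\,y)-f\|_1$. Right invariance of $d_r$ gives
$$\eta(yy')\le\eta(y)+\eta(y'),\qquad\eta(y)\le|y|\,\|\nabla f\|_1,\qquad\eta(e^H)\le C|H|\sum_j\|H_jf\|_1.$$
For $\psi\in C_c(S)$ with $|\psi|\le1$, put $F(y)=\int(f(xy)-f(x))\psi(x)\,d_rx$. Then $|F|\le\eta$ and $|\widetilde\Delta F|\le\|\widetilde\Delta f\|_1$. Apply the interior gradient estimate for the elliptic operator $\widetilde\Delta$ to $F$ at the identity, and take the supremum over $\psi$. This gives
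$$\|\nabla f\|_1\le C_0\Big(\sup_{|y|\le1}\eta(y)+\|\widetilde\Delta f\|_1\Big).$$

If $|y|\le1$, then $y=ne^H$ with $|H|\le1$ and $n$ in a fixed compact subset of $N$. Fix $a=e^{s\rho}$ with $s$ so large that $|a^{-1}na|\le1/(2C_0)$ on that set. Writing $y=a(a^{-1}na)a^{-1}e^H$, we get
$$\eta(y)\le\frac{\|\nabla f\|_1}{2C_0}+C\sum_j\|H_jf\|_1.$$
Substitute this above and absorb the first term into the left side. ∎

**Proposition 10.** $D(u)\lesssim u^{-1/2}$ for $u\ge2$.

*Proof.* Let $u\ge1$. Write $\tilde h_u=\tilde\varphi\,r_u$, where $r_u=e^{|\rho|^2u}h_u/\varphi_0$.

*Step 1: the factor $r_u$.* This function is the heat kernel, based at $o$, of the weighted Laplacian $\mathcal L$ of the measure $d\mathfrak m=\varphi_0^2\,dx$. By (F3),
$$\mathfrak m\{|x|\le R\}\lesssim(1+R)^\nu,\qquad r_u(x)\lesssim u^{-\nu/2}e^{-|x|^2/(8u)}.$$
Put $\chi=(1+|x|^2/u)^\nu$. With norms in $L^2(\mathfrak m)$,
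$$\|\chi r_u\|_2\lesssim u^{-\nu/4},\qquad\int\chi^{-1}d\mathfrak m\lesssim u^{\nu/2},\qquad|\nabla\chi|\lesssim u^{-1/2}\chi.$$
We have $r_u=e^{u\mathcal L/2}r_{u/2}$ and $\|r_{u/2}\|_2^2=r_u(o)$. The spectral theorem therefore gives $\|\mathcal Lr_u\|_2\lesssim u^{-1-\nu/4}$ and $\|\nabla r_u\|_2\lesssim u^{-1/2-\nu/4}$.

Integrate by parts, first with $\min\{\chi,R\}$ in place of $\chi$, and let $R\to\infty$:
$$\int\chi|\nabla r_u|^2d\mathfrak m\le\|\chi r_u\|_2\big(\|\mathcal Lr_u\|_2+Cu^{-1/2}\|\nabla r_u\|_2\big)\lesssim u^{-1-\nu/2}.$$
The function $\varphi_0|\nabla r_u|$ is $K$-invariant, and the $K$-average of $e^\beta$ is $\varphi_0$. By Cauchy–Schwarz,
$$I(u):=\int\tilde\varphi\,|\nabla r_u|\,d_r=\int|\nabla r_u|\,d\mathfrak m\lesssim u^{-1/2}.$$

*Step 2: derivatives along $\mathfrak a$.* Since $\varphi_0(x)=\int_Ke^{\beta(kx)}dk$ and $|\nabla\beta|=|\rho|$, we have $|\nabla\log\varphi_0|\le|\rho|$. In particular $D(u)\le2|\rho|+I(u)<\infty$.

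Let $H\in\overline{\mathfrak a^+}$. For $g=ne^Ak'$, (F4) gives
$$\beta(ge^H)=\beta(g)+\beta(k'e^H)\le\beta(g)+\langle\rho,H\rangle.$$
Taking $g=kx$ and averaging the exponential over $K$ yields $\tilde\varphi(xe^H)\le\tilde\varphi(x)$. Hence $H\tilde\varphi\le0$.

Right invariance gives $\int H\tilde h_u\,d_r=0$. Therefore
$$\int r_u|H\tilde\varphi|\,d_r=\int\tilde\varphi\,Hr_u\,d_r\le|H|\,I(u),\qquad\|H\tilde h_u\|_1\le2|H|\,I(u).\tag9$$

*Step 3: a preliminary bound.* The field $\nabla\beta$ is the left-invariant field $H_\rho$ associated with $\rho\in\mathfrak a$. Thus
$$|\nabla\log\tilde\varphi|^2=|\nabla\log\varphi_0|^2-2H_\rho\log\varphi_0+|\rho|^2\le-2H_\rho\log\tilde\varphi.$$
Cauchy–Schwarz for the probability measure $\tilde h_u\,d_r$, together with (9), gives
$$D(u)\le I(u)+\big(2|\rho|\,I(u)\big)^{1/2}\lesssim u^{-1/4}.$$

*Step 4: improving the bound.* By the semigroup property and Green's formula,
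$$\widetilde\Delta\tilde h_{2u}(x)=-\int\langle\nabla\tilde h_u(y),\nabla_yk_u(x,y)\rangle\,d_ry.$$
So (8) gives $\|\widetilde\Delta\tilde h_{2u}\|_1\le D(u)^2\lesssim u^{-1/2}$. Lemma 9 and (9) now give $D(2u)\lesssim u^{-1/2}$. ∎

**Proof of Theorem 4.** Integrating (8) along a geodesic gives, for all $u>0$,
$$\|k_u(\cdot,y)-\tilde h_u\|_1\lesssim\min\{1,\langle y\rangle u^{-1/2}\}.$$
Here we use Proposition 10 for $u\ge2$, together with the trivial bound $2$. Now
$$f*\widetilde Q_t-m\widetilde Q_t=\iint\big(k_u(\cdot,y)-\tilde h_u\big)\,w_t(u)\,du\;f(y)\,d_ry,$$
so the upper bound follows from (1).

For the lower bound, push forward by the homomorphism $A:S\to\mathfrak a$. This respects convolution and does not increase total variation. The image of $\tilde h_u\,d_r$ has Fourier transform
$$e^{|\rho|^2u}\int h_u\,\varphi_{-\xi}\,dx=e^{-u|\xi|^2}.$$
Hence the image of $\widetilde Q_t\,d_r$ has density $t^{-\ell}\mathcal Q(\cdot/t)$, where
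$$\mathcal Q(H)=\int(4\pi\tau)^{-\ell/2}e^{-|H|^2/(4\tau)}w(\tau)\,d\tau.$$
This function is radial, and $\|\partial_1\mathcal Q\|_{L^1(\mathfrak a)}=a_\sigma$. By dominated convergence,
$$t\,\|f*\widetilde Q_t-m\widetilde Q_t\|_1\ge\Big\|\int t\big[\mathcal Q(\cdot-A(y)/t)-\mathcal Q\big]f(y)\,d_ry\Big\|_{L^1(\mathfrak a)}\longrightarrow a_\sigma\Big|\int Af\,d_r\Big|.$$

Finally, $(e^{-s\rho})^+=s\rho$, so (F3) gives $\tilde\varphi(e^{-s\rho})\asymp s^{|\Sigma_r^+|}$ for $s\ge1$. Thus $\tilde\varphi$ is unbounded, and there is $0\le f\in L^1(S)$ with $\int f\tilde\varphi\,d_r=\infty$. Since $\varphi_0(y^{-1}x)\ge e^{-|\rho||x|}\varphi_0(y)$, for every $x$ we have
$$\widetilde M(x)=\frac1{\varphi_0(x)}\int f(y)\,e^{\beta(y)}\varphi_0(y^{-1}x)\,dy\ge\frac{e^{-|\rho||x|}}{\varphi_0(x)}\int f\tilde\varphi\,d_r=\infty.$$
This completes the proof. ∎
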